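\documentclass[10pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Counting chordal planar graphs and maps with Euler's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Castellv\'i, Noy and Requil\'e that there are asymptotically $g\cdot n^{-5/2}\gamma^n n!$ labelled chordal planar graphs on $n$ vertices, where $\gamma\approx 11.89235$, and of their companion theorem on rooted simple chordal planar maps.
A 2-connected chordal planar graph is a tree of triangulations, so by Euler's formula it can be rooted in a number of ways that depends only on $n$.
After a change of variable, every estimate follows from the classical asymptotic form of Lagrange inversion.
We also correct the numerical values of the multiplicative constants.
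\end{abstract}

%
%
\section{Introduction}

A graph is chordal if all its induced cycles are triangles.
Wormald \cite{W85} showed how to count labelled chordal graphs exactly by cutting them along cliques.
His method has since led to asymptotic estimates when the tree-width is bounded \cite{CDNR24}.
The structure of the chordal graphs that are planar was studied, for algorithmic purposes, in \cite{KV89}.

The asymptotic enumeration of chordal planar graphs is due to Castellv\'i, Noy and Requil\'e \cite{CNR23}, and theirs is the only proof we know of.
It follows the scheme used by Gim\'enez and Noy for all planar graphs \cite{GN09}.
Graphs rooted at an edge are decomposed into 3-connected components, and the root is removed by two applications of the dissymmetry theorem \cite{CFKS08}.
The singularities are then found by applying the Drmota--Lalley--Woods theorem to a system that records both vertices and edges, and by integrating a bivariate singular expansion.

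Here we replace these steps with two observations.
First, a 2-connected chordal planar graph on $n$ vertices is glued from triangulations whose numbers of edges always add up to $3(n-2)$.
If the root is a directed edge \emph{of one of these triangulations}, then removing it is just a division by $6(n-2)$.
Secondly, with the right choice of unknown, the rooted graphs satisfy a single equation $u=x\phi(u)$ in which $\phi$ has non-negative coefficients.
This gives the following.

\begin{theorem}\label{th:graph}
Denote by $g_n$, $c_n$ and $b_n$ the numbers of arbitrary, connected and 2-connected chordal planar graphs on the vertex set $\{1,\dots,n\}$.
As $n\to\infty$,
\begin{enumerate}
	\item $g_n \sim g \cdot n^{-5/2} \gamma^n n!, \qquad \gamma \approx 11.89235, \quad g\approx 5.5854\cdot 10^{-5}$,
	\item $c_n \sim c \cdot n^{-5/2} \gamma^n n!, \qquad c\approx 5.1143\cdot 10^{-5}$,
	\item $b_n \sim b \cdot n^{-5/2} \gamma_b^n n!, \qquad \gamma_b\approx 10.76897, \quad b\approx 4.3145\cdot 10^{-5}$.
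\end{enumerate}
\end{theorem}

\noindent
In particular, a uniform random chordal planar graph is connected with limiting probability $c/g\approx 0.91565$.

The same approach applies to rooted maps, that is, connected graphs embedded in the oriented sphere with a distinguished directed edge.
In \cite{CNR23} they are treated by algebraic elimination and a study of the roots of two discriminants.
We obtain instead two more equations of the form $v=z\phi(v)$.

\begin{theorem}\label{th:map}
Denote by $M_n$ and $B_n$ the numbers of arbitrary and 2-connected rooted simple chordal planar maps with $n$ edges.
As $n\to\infty$,
\begin{enumerate}
	\item $B_n \sim \tilde b\cdot n^{-3/2} \sigma_b^{-n}, \qquad \sigma_b^{-1}\approx 3.65370, \quad \tilde b\approx 0.035837$,
	\item $M_n \sim m\cdot n^{-3/2} \sigma^{-n}, \qquad \sigma^{-1}\approx 6.40375, \quad m\approx 0.062980$.
\end{enumerate}
\end{theorem}

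\noindent
These are Theorems 1 and 2 of \cite{CNR23}, with the same exponents and growth rates.
The five multiplicative constants printed in the arXiv version of that paper are different, and are incorrect; we compare them with ours in Section~\ref{sec:remarks}.
All our constants are defined by exact formulas, and numerical computation is used only to evaluate them.

As in \cite{CNR23}, a single edge is regarded as 2-connected.
Generating functions are exponential for labelled graphs, with $x$ marking vertices, and ordinary for maps, with $z$ marking edges.
All our estimates come from the next lemma, which goes back to Meir and Moon \cite{MM78} (see also \cite[Chapters VII and VIII]{FS09}).
We recall the standard proof.

\begin{lemma}\label{lem:lagrange}
Let $\phi(y)=\sum\phi_ky^k$ have non-negative coefficients, with $\phi_0>0$ and $\gcd\{k:\phi_k>0\}=1$.
Assume that $\phi$ converges on $[0,r)$ and that
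\[
	\kappa(y)=y\phi'(y)/\phi(y)\to\infty \qquad\text{as } y\to r^-.
\]
Then $\kappa(\tau)=1$ for a unique $\tau\in(0,r)$.
Let $y(x)$ be the power series defined by $y=x\phi(y)$, and let $H$ be analytic for $|y|<r$ with $H'(\tau)\neq0$.
Then
\[
	[x^n]H(y(x))\sim H'(\tau)\sqrt{\frac{\tau}{2\pi\kappa'(\tau)}}\; n^{-3/2}\left(\frac{\phi(\tau)}{\tau}\right)^n.
\]
\end{lemma}

\begin{proof}
We have $\kappa(0)=0$, and for $0<y<r$ the number $y\kappa'(y)$ is positive, being the variance of the distribution $(\phi_ky^k/\phi(y))_{k\ge0}$.
This gives $\tau$.
Put $f(\theta)=e^{-i\theta}\phi(\tau e^{i\theta})/\phi(\tau)$.
By Lagrange inversion and Cauchy's formula,
\[
	[x^n]H(y(x))=\frac1n[y^{n-1}]H'(y)\phi(y)^n
	=\frac{1}{2\pi n}\left(\frac{\phi(\tau)}{\tau}\right)^n\int_{-\pi}^{\pi}\tau e^{i\theta}H'(\tau e^{i\theta})f(\theta)^n\,d\theta .
\]
The conditions on the coefficients give $|f(\theta)|<1$ for $0<|\theta|\le\pi$, and $\kappa(\tau)=1$ gives $\log f(\theta)=-\tau\kappa'(\tau)\theta^2/2+O(|\theta|^3)$.
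By Laplace's method the integral is asymptotic to $\tau H'(\tau)\sqrt{2\pi/(n\tau\kappa'(\tau))}$.
\end{proof}

We also use some textbook graph theory.
By Euler's formula a planar graph with $k\ge3$ vertices has at most $3(k-2)$ edges, and it is a \emph{triangulation} when equality holds.
All its faces are then triangles.
If moreover $k\ge4$, then it is 3-connected, and by Whitney's theorem it has exactly two embeddings in the oriented sphere, which are mirror images \cite[Chapter 4]{D17}.

A vertex is \emph{simplicial} if its neighbours form a clique.
Adding or deleting a simplicial vertex preserves chordality, and in a planar graph such a vertex has degree at most three, because $K_5$ is not planar.
By a theorem of Dirac \cite{D61}, a chordal graph is either complete or has two non-adjacent simplicial vertices.
Hence it has a simplicial vertex outside any given clique other than the whole graph.

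Section~\ref{sec:gf} contains the combinatorial part of the argument.
Theorem~\ref{th:graph} is proved in Section~\ref{sec:proof1} and Theorem~\ref{th:map} in Section~\ref{sec:proof2}.

%
%
\section{Generating functions of chordal planar graphs}\label{sec:gf}

\subsection{Triangles and 3-connected graphs}

Borrowing a word from \cite{CFKS08}, we call a chordal triangulation a \emph{brick}.
Note that the triangle is a brick.
The enumeration of bricks by ternary trees is classical \cite{BP71}, and goes as follows.

Let $T(t)$ count the rooted maps whose graph is a brick, where $t$ marks the number of vertices minus 3.
Take the face to the right of the root edge as the outer face.
If there are inner vertices, then one of them is simplicial.
It has degree exactly three, and deleting it leaves a brick with the same outer face.
So these maps are the ones obtained from the outer triangle by repeatedly inserting a vertex of degree three in an inner face.
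The first vertex inserted is the only one adjacent to all three outer vertices, and it splits the map into three arbitrary maps of the same kind.
Therefore
\begin{equation}\label{eq:T}
	T=1+tT^3 .
\end{equation}

Now let $A(t)$ be the exponential generating function of bricks with a distinguished directed edge, where the two ends of this edge are unlabelled and $t$ marks the other vertices.
Rooted maps have no non-trivial automorphisms.
The triangle has one embedding and every other brick has two, so
\begin{equation}\label{eq:A}
	A(t)=t+\frac{t(T(t)-1)}{2}=\frac{t(1+T(t))}{2}.
\end{equation}

\subsection{2-connected graphs}

To \emph{glue} a new brick to a graph is to identify an edge of the brick with an edge of the graph, keeping that edge.

\begin{lemma}\label{lem:glue}
A graph $\Gamma$ is 2-connected, chordal and planar if and only if it can be built from a single edge by successively gluing bricks.
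The bricks used are determined by $\Gamma$: they are the maximal triangulations contained in it.
\end{lemma}

\begin{proof}
Gluing along an edge preserves the three properties.
A triangulation cannot be disconnected by deleting at most two vertices.
So a triangulation contained in a glued graph lies on one side of the common edge, and by induction it lies in one of the bricks used.
As two of these bricks share at most two vertices, the last claim follows.

Conversely, let $\Gamma$ be 2-connected, chordal and planar, with at least three vertices, and let $p$ be a simplicial vertex.
A path passing through $p$ can be shortened so as to avoid it.
Hence $\Gamma-p$ is 2-connected, and by induction it is built from bricks.
If $p$ has degree two, we glue one more triangle.
If $p$ has degree three, its neighbours form a triangle, which lies in a brick $Q$ of $\Gamma-p$.
The graph $Q+p$ is chordal and planar, and has one more vertex and three more edges than $Q$.
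So it is a brick, and we use it in place of $Q$.
\end{proof}

A \emph{network} is a 2-connected chordal planar graph rooted at a directed edge whose ends are neither labelled nor counted.
We call it \emph{primitive} if the root edge lies in exactly one of its bricks.
Let $u=u(x)$ be the generating function of primitive networks, and put
\[
	w=ue^u .
\]
Equation \eqref{eq:network} below is the network equation of \cite{CNR23} without its edge variable; the series called $E$ there is our $e^u$.
Equation \eqref{eq:euler} is the key to our proof.

\begin{lemma}\label{lem:key}
We have
\begin{align}
	w&=A(xe^{3u}),\label{eq:network}\\
	x^2w&=\sum_{n\ge2}6(n-2)\,b_n\frac{x^n}{n!}.\label{eq:euler}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:glue}, the incidence graph between the edges and the bricks of a network is a tree.
We root this tree at the root edge.
A network is then a set of primitive networks sharing their root edge, so networks are counted by $e^u$.
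A primitive network is a rooted brick with an arbitrary network attached to each non-root edge, these edges being directed by some fixed rule.
A rooted brick with $j$ labelled vertices has $3j-1$ non-root edges.
Hence $u=e^{-u}A(xe^{3u})$, which is \eqref{eq:network}.

The series $ue^u$ counts networks in which one of the bricks containing the root edge is marked.
Labelling the two ends of the root edge, we see that $x^2w$ counts the triples $(\Gamma,Q,e)$, where $\Gamma$ is a labelled 2-connected chordal planar graph, $Q$ is one of its bricks, and $e$ is a directed edge of $Q$.
Suppose that $\Gamma$ has $n$ vertices and that its bricks have $k_1,\dots,k_s$ vertices.
Gluing the $i$-th brick adds $k_i-2$ vertices, so $\sum(k_i-2)=n-2$.
The $i$-th brick has $6(k_i-2)$ directed edges.
Therefore $\Gamma$ occurs in exactly $6(n-2)$ triples.
\end{proof}

For instance, \eqref{eq:network} gives $w=x+\frac72x^2+\frac{33}{2}x^3+\cdots$, and then \eqref{eq:euler} gives $b_3=1$, $b_4=7$ and $b_5=110$.

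\subsection{Connected and arbitrary graphs}

Let $B(x)$, $C(x)$ and $G(x)$ be the generating functions of $b_n$, $c_n$ and $g_n$, and put $y=xC'(x)$.
A graph is chordal and planar exactly when all its blocks are.
So the standard decompositions into blocks and into components apply (see for instance \cite{GNR13}), and give
\begin{equation}\label{eq:blocks}
	y=xe^{B'(y)},\qquad G=e^{C}.
\end{equation}
The first equation implies $dC=y\,dx/x=(1-yB''(y))\,dy$.
Integrating, we get the well-known formula
\begin{equation}\label{eq:K}
	C=K(y),\qquad\text{where } K(y)=y-yB'(y)+B(y).
\end{equation}

%
%
\section{Proof of Theorem \ref{th:graph}}\label{sec:proof1}

\subsection{2-connected graphs}

Put $t=xe^{3u}$ and $R=T(t)$, so that $w=t(1+R)/2$ by \eqref{eq:A} and \eqref{eq:network}.
The idea is to regard $R$ as a series in $w$ rather than in $t$.
By \eqref{eq:T} we have $R^2-1=(R+1)tR^3=2wR^3$, that is,
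\begin{equation}\label{eq:R}
	w=\frac{R^2-1}{2R^3},\qquad\text{or equivalently}\qquad R=(1-2wR)^{-1/2}.
\end{equation}
The second form determines $R$ as a power series $R(w)=1+w+\cdots$ with non-negative coefficients.
Equation \eqref{eq:network} now reads
\begin{equation}\label{eq:phi}
	u=x\phi(u),\qquad\text{where } \phi(u)=e^{2u}\,\frac{1+R(ue^u)}{2},
\end{equation}
and all the coefficients of $\phi$ are positive.

The derivative $dw/dR=(3-R^2)/(2R^4)$ is positive for $1\le R<\sqrt3$.
So $R(w)$ continues analytically along the interval $[0,3^{-3/2})$, on which it increases from $1$ to $\sqrt3$.
By Pringsheim's theorem, the radius of convergence of a series with non-negative coefficients is a singularity, and so the series $R(w)$ converges on this interval.
Thus $\phi$ converges on $[0,r)$, where $re^r=3^{-3/2}$.
Since $wR'(w)=R(R^2-1)/(3-R^2)$, we have
\begin{equation}\label{eq:kappa}
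	\kappa(u)=\frac{u\phi'(u)}{\phi(u)}=2u+(1+u)\frac{R(R-1)}{3-R^2},
\end{equation}
which tends to infinity as $u\to r^-$.

Let $u_0\in(0,r)$ be the root of $\kappa(u_0)=1$.
By \eqref{eq:euler} we have $6(n-2)b_n/n!=[x^{n-2}]\,ue^u$.
Hence Lemma~\ref{lem:lagrange} with $H(u)=ue^u$ proves item 3, with
\begin{equation}\label{eq:b}
	\gamma_b=\frac{\phi(u_0)}{u_0},\qquad
	b=\frac{(1+u_0)e^{u_0}}{6\gamma_b^2}\sqrt{\frac{u_0}{2\pi\kappa'(u_0)}}.
\end{equation}

\subsection{Connected and arbitrary graphs}

This step is the usual one for subcritical classes \cite{DFKKR11,GNR13}.
By item 3, the series $yB''(y)$ has radius of convergence $1/\gamma_b$, and at that point its $n$-th term is of order $n^{-1/2}$.
So $yB''(y)\to\infty$ as $y$ increases to $1/\gamma_b$.
This is the hypothesis of Lemma~\ref{lem:lagrange} for the equation $y=xe^{B'(y)}$, in which $e^{B'(y)}=1+y+\cdots$.
Let $\tau\in(0,1/\gamma_b)$ be the root of $\tau B''(\tau)=1$.

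By \eqref{eq:blocks} and \eqref{eq:K} we have $nc_n/n!=[x^n]\,y$ and $ng_n/n!=[x^n]\,ye^{K(y)}$.
We apply the lemma with $H(y)=y$ and with $H(y)=ye^{K(y)}$.
In the second case $H'(\tau)=e^{K(\tau)}$, because $K'(\tau)=1-\tau B''(\tau)=0$.
This proves items 1 and 2, with
\begin{equation}\label{eq:cg}
	\gamma=\frac{e^{B'(\tau)}}{\tau},\qquad
	c=\frac{\tau}{\sqrt{2\pi\left(1+\tau^2B'''(\tau)\right)}},\qquad
	g=c\,e^{K(\tau)}.
\end{equation}

\subsection{Numerical values}

It remains to evaluate \eqref{eq:b} and \eqref{eq:cg}.
We take $u\in(0,u_0]$ as a parameter, so that $w=ue^u$, $R$ is given by \eqref{eq:R}, and $x=u/\phi(u)$.
Put $J=6B(x)/x^2$.
Equation \eqref{eq:euler} says that $xJ'(x)=w$.
Since $x=te^{-3u}$, this means $dJ=\frac12(1+R)\,dt-3ue^u\,du$, where $t=(R-1)/R^3$.
As $J(0)=3$, we obtain
\[
	J=3(1-u)e^u-\frac14+\frac1R-\frac1{4R^2}-\frac1{2R^3}.
\]
Differentiating $6B=x^2J$ gives
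\[
	6B'=x(2J+w),\qquad 6B''=2J+3w+w_1,\qquad 6xB'''=2w+3w_1+w_2,
\]
where $w_1=x\,dw/dx$ and $w_2=x\,dw_1/dx$.
From $x\,du/dx=u/(1-\kappa)$, with $\kappa$ as in \eqref{eq:kappa}, we find
\[
	w_1=\frac{(1+u)w}{1-\kappa},\qquad
	w_2=\frac{w_1}{1-\kappa}\left(\frac{1+3u+u^2}{1+u}+\frac{u\kappa'}{1-\kappa}\right).
\]
Each of the equations $\kappa=1$ and $xB''=1$ now has the single unknown $u$, and we have shown that it has exactly one root.
The roots, rounded, are as follows.
\[
\begin{array}{lccccc}
	\hline
	& u & R & x & 1-\kappa(u) & \kappa'(u)\\
	\hline
	x=1/\gamma_b & 0.152326526 & 1.419192813 & 0.092859408 & 0 & 48.4400\\
	x=\tau & 0.152253269 & 1.418385734 & 0.092859329 & 0.00353142 & 47.9735\\
	\hline
\end{array}
\]
The second row gives $B'(\tau)\approx0.0992256$, $K(\tau)\approx0.0881249$ and $\tau^2B'''(\tau)\approx5.2469\cdot10^5$.
Substituting in \eqref{eq:b} and \eqref{eq:cg} yields the values in Theorem~\ref{th:graph}.
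\qed

%
%
\section{Simple chordal planar maps}\label{sec:proof2}

In this section all maps are rooted, simple, chordal and planar.
Let $\widetilde B(z)=\sum_{n\ge1}B_nz^n$ and $M(z)=\sum_{n\ge1}M_nz^n$, and define
\[
	D(v)=\frac{1}{1-v^2T(v^3)}=1+v^2+v^4+v^5+\cdots,\qquad
	H(v)=\frac{v}{D(v)}=v-v^3T(v^3).
\]
The two decompositions below are those of \cite{CNR23}.
What changes is the unknown: we solve for the weight of an edge together with everything attached to it.

\paragraph{Decomposition of 2-connected maps.}

Let $F=\widetilde B(z)/z$, which counts 2-connected maps by non-root edges.
Deleting the ends of the root edge from a primitive network leaves a connected graph, in which both ends have neighbours.
Hence, in any embedding, the primitive networks sharing a root edge lie side by side, as parallel edges would.
A 2-connected map is therefore a sequence of primitive maps, read around the origin of the root edge, and $F$ also counts such sequences.

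Consider a primitive map, and let $Q$ be the brick containing its root edge.
A primitive network attached to a non-root edge $e$ of $Q$ lies in a face of $Q$ incident with both ends of $e$.
As the faces of $Q$ are triangles, this is one of the two faces bordered by $e$.
So $e$ carries two sequences of primitive maps, one on each side.
Conversely, any choice of such sequences can be drawn along the edges of $Q$ in exactly one way.
Each non-root edge of $Q$ thus has weight $v=zF^2$.
A brick with $j+3$ vertices has $3j+2$ non-root edges, so primitive maps are counted by $v^2T(v^3)$.
Hence $F=D(v)$, and
\begin{equation}\label{eq:maps_B}
	v=zD(v)^2,\qquad \widetilde B(z)=zD(v)=H(v).
\end{equation}

\paragraph{Decomposition of arbitrary maps.}

Following Tutte \cite{T63}, a map consists of the block containing its root edge, together with a possibly empty map in each corner of that block.
A block with $k$ edges has $2k$ corners, and a map is simple and chordal exactly when its blocks are.
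Thus $M=\widetilde B(z(1+M)^2)$.
Let $V(z)=v(z(1+M)^2)$.
By \eqref{eq:maps_B} we have $M=V/D(V)$ and $V=z(1+M)^2D(V)^2$.
Since $(1+M)D(V)=D(V)+V$, this becomes
\begin{equation}\label{eq:maps_M}
	V=z\,(D(V)+V)^2,\qquad M(z)=H(V).
\end{equation}

\paragraph{Proof of Theorem \ref{th:map}.}

Equations \eqref{eq:maps_B} and \eqref{eq:maps_M} have the form required by Lemma~\ref{lem:lagrange}, with
\[
	\phi_\varepsilon(v)=(D(v)+\varepsilon v)^2,\qquad
	\kappa_\varepsilon(v)=\frac{2v(D'(v)+\varepsilon)}{D(v)+\varepsilon v},
\]
for $\varepsilon=0$ and $\varepsilon=1$, respectively.
The coefficients of $\phi_\varepsilon$ are non-negative, and those of $1$, $v^2$ and $v^5$ are positive.

By \eqref{eq:T} we have $dt/dT=(3-2T)/T^4$.
Arguing as for $R$, the series $T(t)$ converges on $[0,4/27)$, and at the right end of this interval $T\to3/2$ and $T'\to\infty$.
Let $r=(4/27)^{1/3}$.
Since $3r^2/2<1$, the series $D$ converges and is bounded on $[0,r)$, while $D'(v)\to\infty$ as $v\to r^-$.
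Hence $\kappa_\varepsilon(v)\to\infty$.

Let $v_\varepsilon\in(0,r)$ be the root of $\kappa_\varepsilon(v)=1$, that is, of $2vD'=D-\varepsilon v$.
The function $H$ is analytic for $|v|<r$, and at $v_\varepsilon$ we have
\[
	H'=\frac{D-vD'}{D^2}=\frac{D+\varepsilon v}{2D^2}>0.
\]
By Lemma~\ref{lem:lagrange}, the numbers $B_n$ (for $\varepsilon=0$) and $M_n$ (for $\varepsilon=1$) are asymptotic to
\[
	H'(v_\varepsilon)\sqrt{\frac{v_\varepsilon}{2\pi\kappa_\varepsilon'(v_\varepsilon)}}\;n^{-3/2}
	\left(\frac{\phi_\varepsilon(v_\varepsilon)}{v_\varepsilon}\right)^n .
\]
The constants in the statement follow from the rounded values
\[
\begin{array}{cccc}
	\hline
	\varepsilon & v_\varepsilon & D(v_\varepsilon) & \kappa_\varepsilon'(v_\varepsilon)\\
	\hline
	0 & 0.4051858 & 1.2167277 & 8.47938\\
	1 & 0.3595792 & 1.1578716 & 4.62097\\
	\hline
\end{array}
\]
and both items are proved.
\qed

%
%
\section{Concluding remarks}\label{sec:remarks}

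Removing a root by division is familiar from the enumeration of labelled $k$-trees \cite{BP69}, where the number of cliques of each size is determined by the number of vertices.
This fails for 2-connected chordal planar graphs, whose number of edges ranges from $2n-3$ to $3n-6$.
Lemma~\ref{lem:key} restores it by counting each edge once for every brick that contains it.
The proof of \eqref{eq:euler} applies equally to the graphs glued along edges from any other family of triangulations.

We end by comparing our constants with those in the arXiv version of \cite{CNR23}, which are
\[
	g\approx0.00027205,\quad c\approx0.00027194,\quad b\approx0.00016215,\quad
	\tilde b\approx0.071674,\quad m\approx0.12596 .
\]
The following three checks do not depend on our numerical computations.
\begin{enumerate}
	\item Counting the connected graphs, and the graphs made of a connected graph and an isolated vertex, gives $g_n\ge c_n+nc_{n-1}$ for $n\ge3$.
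	Hence $g/c\ge1+1/\gamma>1.08$, whereas the printed values have $g/c<1.001$.

	\item In \cite{CNR23} the network series is expanded as $E=E_0-E_1\sqrt{1-\gamma_bx}+\cdots$, with $E_0\approx1.16454$ and $E_1\approx0.092354$.
	Since $w=E\log E$, this expansion and \eqref{eq:euler} give
	\[
		b=\frac{(1+\log E_0)E_1}{12\sqrt\pi\,\gamma_b^2}\approx4.3145\cdot10^{-5},
	\]
	in agreement with Theorem~\ref{th:graph}.

	\item For maps, the coefficients of the square roots found in \cite{CNR23} have absolute values $0.12704$ and $0.22326$.
	Dividing them by $|\Gamma(-1/2)|=2\sqrt\pi$ gives $0.035837$ and $0.062980$, in agreement with Theorem~\ref{th:map}.
	The printed constants are twice these.
\end{enumerate}

\end{document}
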